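\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\hypersetup{pdfborder=0 0 0}

\def\bC{\mathbf{C}}
\def\bR{\mathbf{R}}
\def\fH{\mathfrak{H}}
\def\fS{\mathfrak{S}}
\def\cC{\mathcal{C}}
\def\cD{\mathcal{D}}
\def\cE{\mathcal{E}}
\def\cJ{\mathcal{J}}
\def\cL{\mathcal{L}}
\def\cV{\mathcal{V}}
\def\hb{{\hbar}}
\def\la{\langle}
\def\ra{\rangle}
\newcommand{\Tr}{\operatorname{trace}}
\newcommand{\MKd}{\operatorname{dist_{MK,2}}}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}

\begin{document}

\title[Semiquantum Kantorovich Duality]{A Short Proof of the Semiquantum Kantorovich Duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Kantorovich duality, including the existence of an optimal coupling, for the pseudometric $\cE_\hb$ between a probability density and a density operator. This theorem is due to [F. Golse, T. Paul, J. Funct. Anal. \textbf{282} (2022), 109417]. Our proof obtains the optimal coupling from the Hahn-Banach theorem and the Riesz representation theorem in a Hilbert space, and needs no moment assumption. By a separate argument, we show that the fully quantum pseudometric $MK_\hb$ satisfies the triangle inequality with no error term.
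\end{abstract}


\maketitle

\tableofcontents

\section{Introduction and statement of the main results}

The quadratic Monge-Kantorovich distance between two probability measures $\mu,\nu$ on the phase space $\bR^{2d}$ can be computed in two ways. It is given by a minimum over the measures $\pi$ with marginals $\mu$ and $\nu$, and by a supremum over pairs of bounded continuous functions \cite[Theorem 1.3]{Villani}:
$$
\MKd(\mu,\nu)^2=\min_\pi\iint|z-z'|^2\pi(dzdz')=\sup_{a(z)+b(z')\le|z-z'|^2}\left(\int a\,d\mu+\int b\,d\nu\right).
$$

Replacing both measures with density operators on $\fH:=L^2(\bR^d)$ leads to the pseudometric $MK_\hb$ of Golse, Mouhot and Paul \cite{GMP}. Replacing only one of them leads to the pseudometric $\cE_\hb$ of Golse and Paul \cite{GP17}. In the latter case, the cost of transport from $z=(x,\xi)$ is the operator
$$
c(z):=|x-y|^2+|\xi-\hb D_y|^2\,,\qquad D_y:=-i\nabla_y\,.
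$$
The main theorem of \cite{GP} (Theorem 6.1 there; all numbers refer to the arXiv version) concerns a probability density $p$ and a density operator $S$ with finite second moments. It states that an optimal coupling exists, and that
\begin{equation}\label{Dual}
\cE_\hb(p,S)^2=\sup_{a(z)I+B\le c(z)}\left(\int_{\bR^{2d}}a(z)p(z)dz+\Tr(BS)\right),
\end{equation}
where $a$ is a real bounded continuous function and $B$ a bounded self-adjoint operator.

The proof in \cite{GP} applies the Fenchel-Rockafellar theorem in $C_b(\bR^{2d};\cL(\fH))$. Most of the work consists in turning the resulting linear functional into a coupling, since the dual of this space contains functionals which have no density. The same theorem of convex analysis is used for fully quantum problems in \cite{CGP,BPTV,GL}; see also the lectures \cite{Golse}.

We prove \eqref{Dual} in Section \ref{S-Dual} (Theorem \ref{T-Dual}). The idea is to test only against functions with values in the Hilbert-Schmidt class. The dual problem defines a sublinear functional on such functions, and this functional is bounded by a \emph{Hilbert} norm. Any linear functional below it is therefore a scalar product with some function $q$. Four choices of test function show that $pq$ is an optimal coupling.

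Constructing couplings by the Hahn-Banach theorem is a classical method: see Strassen \cite{Strassen} and, for the classical Kantorovich duality, Edwards \cite{Edwards}. The simplification comes from the choice of the space of test functions.

The other result highlighted in \cite{GP} (formula (6) and Theorem 8.1 (iii) there) is a triangle inequality for $MK_\hb$ with an additive error $d\hb$, presented as an application of \eqref{Dual}. In Section \ref{S-Tri} (Theorem \ref{T-Tri}) we prove directly that
$$
MK_\hb(R,T)\le MK_\hb(R,S)+MK_\hb(S,T)\,.
$$
Sections \ref{S-Dual} and \ref{S-Tri} are independent of each other, and neither uses any result of \cite{GP}.

\section{Preliminaries}

This section fixes the notation. We write $\cL(\fH)$ for the bounded operators on $\fH$, and $\cD(\fH)$ for the density operators, i.e. the nonnegative operators with trace $1$.

\subsection{The Cost Operator}

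For a self-adjoint operator $L\ge0$, we set $\la\phi|L|\phi\ra:=\|L^{1/2}\phi\|^2$ on its form domain, and $\la\phi|L|\phi\ra:=+\infty$ elsewhere. Inequalities between operators are inequalities between quadratic forms. A nonnegative trace-class operator $Q$ can be written as $Q=\sum_k|v_k\ra\la v_k|$, for instance with $v_k$ the images under $Q^{1/2}$ of an orthonormal basis. We use the abbreviation
$$
\la L\ra_Q:=\Tr(Q^{1/2}LQ^{1/2})=\sum_k\la v_k|L|v_k\ra\in[0,+\infty]\,.
$$
If the forms of bounded operators $L_n\ge0$ increase to the form of $L$, then
\begin{equation}\label{Mono}
\la L\ra_Q=\sup_n\Tr(L_nQ)
\end{equation}
by monotone convergence for series. In particular, the choice of the $v_k$ is irrelevant.

Let $(h_j)_{j\ge0}$ be the orthonormal basis of Hermite functions of $H:=|y|^2-\hb^2\Delta_y$, with eigenvalues $\lambda_j\ge\lambda_0=d\hb$. The operator $c(z)$ is a phase space translate of $H$, with the same eigenvalues and with eigenfunctions
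$$
e_j(z):\,y\mapsto e^{i\xi\cdot y/\hb}h_j(y-x)\,.
$$
Each map $z\mapsto e_j(z)\in\fH$ is continuous. Hence the finite rank operators
$$
c_n(z):=\sum_{j\le n}\lambda_j|e_j(z)\ra\la e_j(z)|
$$
are bounded and continuous functions of $z$ for the Hilbert-Schmidt norm, and their forms increase to that of $c(z)$. We set $\cD_2(\fH):=\{S\in\cD(\fH):\la H\ra_S<\infty\}$.

\subsection{Couplings}

Let $p$ be a probability density on $\bR^{2d}$ and let $S\in\cD(\fH)$. The set $\cC(p,S)$ of couplings consists of the weakly measurable functions $z\mapsto Q(z)\in\cL(\fH)$ such that
$$
Q(z)\ge0\ \text{ and }\ \Tr Q(z)=p(z)\ \text{ a.e.,}\qquad\int\la\phi|Q(z)|\phi\ra dz=\la\phi|S|\phi\ra\ \text{ for all }\phi\in\fH\,.
$$
It contains $z\mapsto p(z)S$. For $Q\in\cC(p,S)$ and $B\in\cL(\fH)$, the function $\Tr(BQ(z))$ is measurable and
\begin{equation}\label{Marg}
\int\Tr(BQ(z))dz=\Tr(BS)\,.
\end{equation}
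Indeed, for $B\ge0$, write $B=\sum_k|w_k\ra\la w_k|$ and use monotone convergence; the general case follows by linearity. Thus these are the ultraweakly measurable couplings of \cite{GP}. One defines
$$
\cJ(Q):=\int\la c(z)\ra_{Q(z)}dz\,,\qquad\cE_\hb(p,S)^2:=\inf_{Q\in\cC(p,S)}\cJ(Q)\,.
$$

\section{Kantorovich duality for $\cE_\hb$}\label{S-Dual}

Call a pair $(a,B)$ \emph{admissible} if $a\in C_b(\bR^{2d};\bR)$, $B=B^*\in\cL(\fH)$ and $a(z)I+B\le c(z)$ for all $z\in\bR^{2d}$.

\begin{Thm}\label{T-Dual}
Let $p$ be a probability density on $\bR^{2d}$ and let $S\in\cD(\fH)$. Then
$$
\begin{aligned}
\cE_\hb(p,S)^2&=\min_{Q\in\cC(p,S)}\int\Tr\big(Q(z)^{1/2}c(z)Q(z)^{1/2}\big)dz
\\
&=\sup_{(a,B)\text{ admissible}}\left(\int a(z)p(z)dz+\Tr(BS)\right).
\end{aligned}
$$
\end{Thm}

Under the assumptions of \cite{GP}, namely $S\in\cD_2(\fH)$ and $\int|z|^2p(z)dz<\infty$, the common value is finite, because $c(z)\le2|z|^2I+2H$.

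We use two textbook results \cite[Theorems 1.1 and 5.5]{Brezis}. By the Hahn-Banach theorem, a real-valued, subadditive, positively homogeneous function on a real vector space lies above some linear functional. By the Riesz theorem, a continuous linear functional on a Hilbert space is the scalar product with a vector.

\begin{proof}
Let $M$ denote the supremum. Since $(0,0)$ is admissible, $M\ge0$.

\smallskip\noindent
\textit{Step 1: the easy inequality.} Let $(a,B)$ be admissible and let $Q\in\cC(p,S)$. Write $Q(z)=\sum_k|v_k\ra\la v_k|$, evaluate the constraint on each $v_k$ and sum over $k$:
$$
a(z)p(z)+\Tr(BQ(z))\le\la c(z)\ra_{Q(z)}\quad\text{ a.e.}
$$
Integrating and using \eqref{Marg} gives $M\le\cJ(Q)$. It remains to find one coupling such that $\cJ(Q)\le M$. If $M=+\infty$, any coupling will do, so we assume that $M<\infty$.

\smallskip\noindent
\textit{Step 2: a sublinear functional.} Let $\fS$ be the real Hilbert space of self-adjoint Hilbert-Schmidt operators on $\fH$, with scalar product $\Tr(KK')$ and norm $\|\cdot\|_2$. For $T\in E:=C_b(\bR^{2d};\fS)$, set
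$$
N(T):=\inf\left(tM+\int a(z)p(z)dz+\Tr(BS)\right),
$$
the infimum being taken over all $t>0$, $a\in C_b(\bR^{2d};\bR)$ and $B=B^*\in\cL(\fH)$ such that
\begin{equation}\label{Constr}
T(z)\le t\,c(z)+a(z)I+B\quad\text{ for all }z\in\bR^{2d}\,.
\end{equation}
Since $c(z)\ge0$, we may take $a(z)=\|T(z)\|_2$, $B=0$ and $t$ arbitrarily small. Therefore
\begin{equation}\label{Bound}
N(T)\le\int\|T(z)\|_2\,p(z)dz\le\left(\int\|T(z)\|_2^2\,p(z)dz\right)^{1/2}.
\end{equation}
Inequalities of the form \eqref{Constr} can be added and multiplied by positive numbers, so $N$ is subadditive and positively homogeneous. If \eqref{Constr} holds with $T=0$, the pair $(-a/t,-B/t)$ is admissible, so that $N(0)\ge0$ by definition of $M$. Hence $N(T)\ge-N(-T)>-\infty$, and $N$ is real-valued.

\smallskip\noindent
\textit{Step 3: constructing $Q$.} By the Hahn-Banach theorem, there is a linear functional $\Lambda\le N$ on $E$. By \eqref{Bound} applied to $\pm T$, the number $|\Lambda(T)|$ is at most the norm of $T$ in the Hilbert space $L^2(\bR^{2d},p\,dz;\fS)$. So $\Lambda$ defines a continuous functional on the closure of the image of $E$ in this space, where it is the scalar product with some $q$ by the Riesz theorem. Set $Q:=pq$; note that $\int\|Q(z)\|_2dz<\infty$. The inequality $\Lambda\le N$ says that
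\begin{equation}\label{Key}
\int\Tr(T(z)Q(z))dz\le tM+\int a(z)p(z)dz+\Tr(BS)
\end{equation}
whenever $T\in E$ satisfies \eqref{Constr}. The value $t=0$ is also allowed here: if \eqref{Constr} holds for $t=0$, it holds for all $t>0$, and we let $t\to0$.

\smallskip\noindent
\textit{Step 4: $Q$ is an optimal coupling.} We apply \eqref{Key} four times. Let $\phi\in\fH$, let $0\le\chi\in C_b(\bR^{2d})$, and let $P_n$ be the orthogonal projection on the span of $h_0,\ldots,h_n$.

(a) Taking $T=-\chi|\phi\ra\la\phi|\le0$ gives $\int\chi(z)\la\phi|Q(z)|\phi\ra dz\ge0$. As $\chi$ is arbitrary, $\la\phi|Q(z)|\phi\ra\ge0$ a.e. Letting $\phi$ run through a countable dense set, we get $Q(z)\ge0$ a.e.

(b) Taking $T=B=\pm|\phi\ra\la\phi|$ gives $\int\la\phi|Q(z)|\phi\ra dz=\la\phi|S|\phi\ra$.

(c) Taking $T=\chi P_n\le\chi I$ gives $\Tr(P_nQ(z))\le p(z)$ a.e. for each $n$, and hence $\Tr Q(z)\le p(z)$ a.e. Both sides have integral $1$, as is seen by summing (b) over an orthonormal basis. Thus $\Tr Q(z)=p(z)$ a.e., and $Q\in\cC(p,S)$.

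(d) Taking $T=c_n\le c$ gives $\int\Tr(c_n(z)Q(z))dz\le M$. By \eqref{Mono} and monotone convergence, $\cJ(Q)\le M$.
\end{proof}

\noindent
\textbf{Remark.} Step 1 and the comparison of total masses in (c) are as in \cite{GP}. The difference lies in the construction of $Q$. In \cite{GP}, after the computation of two Legendre transforms, the functional is restricted to compact operators and converted into a map from $L^1(p\,dz)$ to the trace class. This map is represented by a density thanks to the Radon-Nikodym property of the trace class, which comes from the Dunford-Pettis theorem. An approximation argument then extends the representation to all of $C_b(\bR^{2d};\cL(\fH))$. Here \eqref{Bound} and the Riesz theorem replace the vector measure theory. No extension is needed, since the identity operator and the cost appear only as upper bounds in \eqref{Constr}, and never as test functions.

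\section{The triangle inequality for $MK_\hb$}\label{S-Tri}

For $R,S\in\cD_2(\fH)$, let $\cC(R,S)$ be the set of density operators on $\fH\otimes\fH$ with first marginal $R$ and second marginal $S$. Following \cite{GMP}, set
$$
MK_\hb(R,S)^2:=\inf_{\Pi\in\cC(R,S)}\la C\ra_\Pi\,,\qquad C:=|y-y'|^2+|\hb D_y-\hb D_{y'}|^2\,.
$$
This quantity is symmetric in $R$ and $S$.

\begin{Thm}\label{T-Tri}
For all $R,S,T\in\cD_2(\fH)$, one has
$$
MK_\hb(R,T)\le MK_\hb(R,S)+MK_\hb(S,T)\,.
$$
\end{Thm}

As in \cite{GP}, we glue two couplings along the Husimi function of $S$. The additional ingredient is the estimate \eqref{Mean} below, which makes up for the loss caused by this operation.

Identify $z=(x,\xi)$ with $x+i\xi\in\bC^d$. For $1\le k\le d$, set
$$
b_k:=y_k+\hb\partial_{y_k}\,,\qquad b_k^*:=y_k-\hb\partial_{y_k}\,,\qquad\delta_k:=b_k\otimes I-I\otimes b_k\,.
$$
Let $\cV_n:=\{\psi\in H^1(\bR^n):|y|\psi\in L^2(\bR^n)\}$ be the form domain of the harmonic oscillator on $\bR^n$. Integrating by parts, one finds for $\phi\in\cV_d$ and $\Psi\in\cV_{2d}$ that
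\begin{align}
\la\phi|c(z)|\phi\ra&=\sum_k\|(b_k^*-\bar z_k)\phi\|^2-d\hb\|\phi\|^2\,,\label{cb}
\\
\la\Psi|C|\Psi\ra&=\sum_k\|\delta_k^*\Psi\|^2-2d\hb\|\Psi\|^2=\sum_k\|\delta_k\Psi\|^2+2d\hb\|\Psi\|^2\,.\label{Cb}
\end{align}
The coherent states $|z\ra:=e_0(z)$ satisfy $b_k|z\ra=z_k|z\ra$ and, by Plancherel's theorem, $\int|z\ra\la z|dz=(2\pi\hb)^dI$.

A state $\rho\in\cD_2(\fH)$ has a mean $m(\rho):=(\Tr(b_k\rho))_{1\le k\le d}\in\bC^d$ and a variance $V(\rho):=\la c(m(\rho))\ra_\rho\ge d\hb$. Expanding the squares gives
\begin{equation}\label{Var}
\begin{aligned}
\la c(z)\ra_\rho&=V(\rho)+|m(\rho)-z|^2\,,
\\
\la C\ra_{\rho\otimes\rho'}&=V(\rho)+V(\rho')+|m(\rho)-m(\rho')|^2\,.
\end{aligned}
\end{equation}
Finally, the Husimi function $f$ of $S$, which is a probability density, and a function $w$ from $\{f>0\}$ to $\bC^d$ are defined by
$$
f(z):=\frac{\la z|S|z\ra}{(2\pi\hb)^d}\,,\qquad w_k(z):=\frac{\la b_k^*e_0(z)|S|z\ra}{\la z|S|z\ra}\,.
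$$
Both depend on $S$ only.

\begin{Lem}\label{L-Hus}
Let $R,S\in\cD_2(\fH)$ and $\Pi\in\cC(R,S)$. There is a measurable family $q(z)\in\cD_2(\fH)$, defined $f\,dz$-a.e., such that $fq\in\cC(f,R)$ and
\begin{align}
\int\big(V(q(z))+|m(q(z))-z|^2\big)f(z)dz&=\la C\ra_\Pi+d\hb<\infty\,,\label{Cost}
\\
\int|m(q(z))-w(z)|^2f(z)dz&\le\la C\ra_\Pi-2d\hb\,.\label{Mean}
\end{align}
\end{Lem}

\begin{proof}
Write $\Pi=\sum_n|\Psi_n\ra\la\Psi_n|$. By \eqref{Mono},
$$
\la H\otimes I\ra_\Pi+\la I\otimes H\ra_\Pi=\la H\ra_R+\la H\ra_S<\infty\,,
$$
so that $\Psi_n\in\cV_{2d}$ and $\la C\ra_\Pi<\infty$. The formula
$$
(U\Psi)(z):=(2\pi\hb)^{-d/2}(I\otimes\la z|)\Psi
$$
defines an isometry $U$ from $\fH\otimes\fH$ into $L^2(\bR^{2d};\fH)$. On $\cV_{2d}$, it intertwines $b_k\otimes I$ with $b_k$, $b_k^*\otimes I$ with $b_k^*$, and $I\otimes b_k^*$ with multiplication by $\bar z_k$. Set
$$
\psi_n:=U\Psi_n\,,\qquad Q(z):=\sum_n|\psi_n(z)\ra\la\psi_n(z)|\,,\qquad q:=Q/f\ \text{ on }\{f>0\}\,.
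$$
Then $\Tr Q(z)=f(z)$ because the second marginal of $\Pi$ is $S$, and $\int Q(z)dz=R$ because the first one is $R$. Hence $Q\in\cC(f,R)$.

Since $(b_k^*-\bar z_k)\psi_n=U\delta_k^*\Psi_n$, formulas \eqref{cb} and \eqref{Cb} give
$$
\cJ(Q)=\sum_{n,k}\|\delta_k^*\Psi_n\|^2-d\hb=\la C\ra_\Pi+d\hb\,.
$$
In particular $q(z)\in\cD_2(\fH)$ for $f\,dz$-a.e. $z$, and \eqref{Cost} follows from \eqref{Var}.

Next, the operator $|z\ra\la z|b_k=|z\ra\la b_k^*e_0(z)|$ is bounded. Using again the second marginal of $\Pi$, we get
$$
\begin{aligned}
\sum_n\la\psi_n(z)|(U\delta_k\Psi_n)(z)\ra&=\Tr(b_kQ(z))-(2\pi\hb)^{-d}\Tr\big((I\otimes|z\ra\la z|b_k)\Pi\big)
\\
&=f(z)\big(m_k(q(z))-w_k(z)\big)\,.
\end{aligned}
$$
Since $\sum_n\|\psi_n(z)\|^2=f(z)$, the Cauchy-Schwarz inequality yields
$$
f(z)|m_k(q(z))-w_k(z)|^2\le\sum_n\|(U\delta_k\Psi_n)(z)\|^2\,.
$$
Summing over $k$, integrating, and using \eqref{Cb} gives \eqref{Mean}.
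\end{proof}

\begin{proof}[Proof of Theorem \ref{T-Tri}]
Let $\Pi\in\cC(R,S)$ and $\Pi'\in\cC(T,S)$, and set $\alpha:=\la C\ra_\Pi^{1/2}$ and $\beta:=\la C\ra_{\Pi'}^{1/2}$. Exchanging $R$ and $T$ if necessary, we assume that $\alpha\le\beta$. Let $q,q'$ be given by Lemma \ref{L-Hus}, and consider in $L^2(f\,dz;\bC^d)$ the functions
$$
u(z):=m(q(z))-z\,,\qquad u'(z):=m(q'(z))-z\,.
$$
Set $r:=\|u\|$ and $\alpha_0:=(\alpha^2-2d\hb)^{1/2}$. Then $r\le\alpha$, by \eqref{Cost} and $V\ge d\hb$. Moreover $\|u-u'\|\le\alpha_0+\beta$ by \eqref{Mean}, since $w$ is the same for both couplings. Hence
$$
\begin{aligned}
-2\operatorname{Re}\la u|u'\ra=2\operatorname{Re}\la u|u-u'\ra-2r^2&\le2r\beta+2r\alpha_0-2r^2
\\
&\le2r\beta+\alpha^2-r^2-2d\hb\le2\alpha\beta-2d\hb\,,
\end{aligned}
$$
where we have used $2r\alpha_0\le r^2+\alpha_0^2$, and then $\alpha^2-r^2\le2\beta(\alpha-r)$.

The operator $\int q(z)\otimes q'(z)f(z)dz$ belongs to $\cC(R,T)$. By \eqref{Mono} with $L_n=\min(C,n)$ and monotone convergence, its cost is $\int\la C\ra_{q(z)\otimes q'(z)}f(z)dz$. Therefore, by \eqref{Var} and \eqref{Cost},
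$$
\begin{aligned}
MK_\hb(R,T)^2&\le(\alpha^2+d\hb-\|u\|^2)+(\beta^2+d\hb-\|u'\|^2)+\|u-u'\|^2
\\
&=\alpha^2+\beta^2+2d\hb-2\operatorname{Re}\la u|u'\ra\le(\alpha+\beta)^2\,.
\end{aligned}
$$
We conclude by taking the infimum over $\Pi$ and $\Pi'$.
\end{proof}

\noindent
\textbf{Remark.} Identity \eqref{Cost} shows that $\cE_\hb(f,R)^2\le MK_\hb(R,S)^2+d\hb$, which is obtained by duality in \cite[Theorem 7.1]{GP}. It is combined there with the gluing used above to give
$$
MK_\hb(R,T)\le\sqrt{MK_\hb(R,S)^2+d\hb}+\sqrt{MK_\hb(S,T)^2+d\hb}\,.
$$
This bound has an error of order $\sqrt\hb$ in general. The error $d\hb$ stated in the arXiv version of \cite{GP} is deduced from it through the inequality $\sqrt{X^2+Y}<X+\tfrac12Y$, which fails when $X$ and $Y$ are small. Theorem \ref{T-Tri} shows that the stated inequality is nevertheless true.

We are not aware of an earlier proof of Theorem \ref{T-Tri}. The case where $S$ has rank one is \cite[Theorem 4.2 (c)]{GP}. For a different functional, the divergence built on the quantum channel couplings of De Palma and Trevisan \cite{DPT}, the triangle inequality was proved by Wirth \cite{Wirth}.

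\begin{thebibliography}{99}

\bibitem{Brezis}
H. Brezis: \textit{Functional Analysis, Sobolev Spaces and Partial Differential Equations}, Springer, New York, 2011.

\bibitem{BPTV}
G. Bunth, J. Pitrik, T. Titkos, D. Virosztek: \textit{Strong Kantorovich duality for quantum optimal transport with generic cost and optimal couplings on quantum bits}, arXiv:2510.26326.

\bibitem{CGP}
E. Caglioti, F. Golse, T. Paul: \textit{Towards optimal transport for quantum densities}, arXiv:2101.03256.

\bibitem{DPT}
G. De Palma, D. Trevisan: \textit{Quantum optimal transport with quantum channels}, Ann. Henri Poincar\'e \textbf{22} (2021), 3199--3234.

\bibitem{Edwards}
D. A. Edwards: \textit{A simple proof in Monge-Kantorovich duality theory}, Studia Math. \textbf{200} (2010), 67--77.

\bibitem{GL}
A. Gerolin, Z. Lin: \textit{Quantum optimal transport barycenters: existence, duality, and Gaussian rigidity}, arXiv:2610.01855.

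\bibitem{Golse}
F. Golse: \textit{Quantum optimal transport: quantum couplings and many-body problems}, arXiv:2308.11134.

\bibitem{GMP}
F. Golse, C. Mouhot, T. Paul: \textit{On the mean field and classical limits of quantum mechanics}, Commun. Math. Phys. \textbf{343} (2016), 165--205.

\bibitem{GP17}
F. Golse, T. Paul: \textit{The Schr\"odinger equation in the mean-field and semiclassical regime}, Arch. Rational Mech. Anal. \textbf{223} (2017), 57--94.

\bibitem{GP}
F. Golse, T. Paul: \textit{Quantum and semiquantum pseudometrics and applications}, arXiv:2102.05184. Published as \textit{Optimal transport pseudometrics for quantum and classical densities}, J. Funct. Anal. \textbf{282} (2022), 109417.

\bibitem{Strassen}
V. Strassen: \textit{The existence of probability measures with given marginals}, Ann. Math. Statist. \textbf{36} (1965), 423--439.

\bibitem{Villani}
C. Villani: \textit{Topics in Optimal Transportation}, Amer. Math. Soc., Providence, 2003.

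\bibitem{Wirth}
M. Wirth: \textit{Triangle inequality for a quantum Wasserstein divergence}, arXiv:2511.20450.

\end{thebibliography}

\end{document}
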